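# Toda equations at essential singularities: classification by singular inner factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Mochizuki classified the solutions of the Toda equations of an $r$-differential $f\,dz^r$ near an essential singularity, assuming that $f$ has explicit exponential asymptotics in every direction. We replace this assumption by a growth condition satisfied by every function of finite order and by many of infinite order. The solutions correspond to the ways of splitting a singular inner factor of $f$ into $r$ factors. For an entire differential of finite order $\rho$, the solution space is a product of at most $\rho$ simplices. We also show that the classification is false without a growth condition.

## 1. Introduction

Fix $r\ge2$. For a holomorphic $r$-differential $q\not\equiv0$ on a Riemann surface, let $\mathrm{Harm}(q)$ be the set of diagonal harmonic metrics $h$ of determinant one on the associated cyclic Higgs bundle. In a local coordinate write
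$$q=f\,dz^r,\qquad \phi=\log|f|^2,\qquad L=\partial_z\partial_{\bar z},\qquad w_i=\log|(dz)^{(r+1-2i)/2}|_h^2 .$$
Put $u_j=w_{j+1}-w_j$ for $1\le j<r$, and $u_0=\phi-u_1-\dots-u_{r-1}$. Indices are taken modulo $r$. The Hitchin equation $Lw_i=e^{u_{i-1}}-e^{u_i}$ is equivalent to the Toda system
$$Lu_j=2e^{u_j}-e^{u_{j-1}}-e^{u_{j+1}}\qquad(1\le j<r).\tag{1}$$
Away from the zeros of $f$, (1) also holds for $j=0$. A *solution* is a smooth tuple $(u_1,\dots,u_{r-1})$ satisfying (1). Two solutions are *mutually bounded* if their difference is bounded. Let
$$\Sigma=\{m\in\mathbb R^{r-1}: m_j\ge0,\ \textstyle\sum m_j\le1\}.$$

### Known results

- On every noncompact surface there is a unique *complete* solution, that is, one for which all the metrics $e^{u_j}|dz|^2$, $1\le j<r$, are complete (Li–Mochizuki [LM1]). Miyatake [Mi] extended this to subharmonic weights.
- For the scalar equations on $\mathbb C$, Li [Li] proved uniqueness for polynomials and non-uniqueness for transcendental functions with finitely many zeros. She asked what happens with infinitely many zeros. Her results were extended to all $r$ in [LM1].
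- The best classification I know is that of Li–Mochizuki [LM2, Theorems 1.9, 1.10, 1.12]. It assumes that $f$ has *multiple growth orders*. This means that near each direction at the singularity, $f$ is a finite sum of functions $e^{\mathfrak a(z)}z^a(\log z)^k(\sum\alpha_lz^{ic_l}+o(1))$, where the $\mathfrak a$ are distinct finite sums of negative powers of $z$. Solutions are then classified by one point of $\Sigma$ for each "special interval" of directions.

### New results

Let $f$ have an essential singularity at $0$, and put $M(t)=\max_{|z|=t}|f|$. Our only hypothesis is
$$\int_0 t^{-1/2}\log^+\log^+M(t)\,dt<\infty.\tag{$*$}$$
It holds for every $f$ of finite order, and more generally if $M(t)\le\exp\exp(t^{-\kappa})$ near $0$ for some $\kappa<1/2$. Nothing is assumed about the zeros or the asymptotics of $f$.

**Normalization.** The function $\log M$ is convex in $\log t$, and $t^kM(t)\to\infty$ for every $k$. Choose $R\le1$ so that $f$ is holomorphic on $U=\{0<|z|<2R\}$, $M$ is strictly decreasing on $(0,2R)$, and $f\ne0$ on $|z|=R$. Replacing $z$ by $\lambda z$ multiplies $f$ by $\lambda^{-r}$. So we may and do assume $|f|>1$ on $|z|=R$.

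**Tracts.** Put $\widehat\Omega=\{0<|z|<R:|f|<1\}$. No Jordan curve in $\widehat\Omega$ surrounds $0$, since that would give $M(R)\le\max(1,M(3R/2))$. By the maximum principle, the components of $\widehat\Omega$ are therefore simply connected. Those with $0$ in their closure are the *tracts* $\Omega_\alpha$. Let $\Omega$ be their union.

**The measure.** Choose conformal maps $g_\alpha:\mathbb D\to\Omega_\alpha$. Let $\nu_\alpha$ be the measure defining the singular inner factor of the bounded function $f\circ g_\alpha$. Let $\nu=\bigsqcup\nu_\alpha$, a measure on a disjoint union of circles. For real $m\in L^\infty(\nu)$ define
$$H[m]=2\,\mathsf P[m\nu_\alpha]\circ g_\alpha^{-1}\ \text{ on }\Omega_\alpha,\qquad H[m]=0\ \text{ off }\Omega,$$
where $\mathsf P$ is the Poisson integral. Let $L^\infty(\nu;\Sigma)$ be the set of measurable $\Sigma$-valued functions modulo null sets. It is a single point if $\nu=0$.

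**The error term.** For $0<t\le R$ put
$$\Lambda(t)=\log\frac{2+\log M(t/4)}{t},\qquad \beta(t)=t^{-1/2}\int_0^ts^{-1/2}\Lambda(s)\,ds .$$
Then $\Lambda$ is decreasing and $\beta\ge2\Lambda\ge1$. Under $(*)$ we have $\beta(t)=o(t^{-1/2})$. For finite order, $\beta(t)=O(\log(2/t))$.

**Theorem A (local classification).** *Assume $(*)$. The following hold for $1\le j<r$, with $C$ depending only on $r$.*

*(a) For each solution $u$ on $U$ there is a unique $m\in L^\infty(\nu;\Sigma)$ with $u_j+H[m_j]=o(|z|^{-1/2})$ on $\Omega$. In fact $|u_j+H[m_j]|\le C\beta(|z|)$ on $\Omega$.*

*(b) If $u,u'$ have parameters $m,m'$, then*
$$|u_j-u_j'+H[m_j-m_j']|\le C\beta(|z|)\qquad(0<|z|\le R).$$

*(c) $u$ and $u'$ are mutually bounded near $0$ if and only if $m=m'$.*

*(d) Every $m\in L^\infty(\nu;\Sigma)$ occurs.*

Now let $X$ be a connected Riemann surface, $D\subset X$ a nonempty finite set, and $q$ holomorphic on $X\setminus D$. Let $\mathrm{Harm}(q;D,c)$ be the set of solutions that are complete outside a relatively compact neighbourhood of $D$. For compact $X$ this is all of $\mathrm{Harm}(q)$.

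Suppose $q$ is meromorphic at $p\in D$, say $q=z^k\cdot(\text{unit})\,(dz/z)^r$. Then solutions near $p$ are classified up to mutual boundedness by a set $\mathcal P(q,p)$. This set is an $(r-1)$-simplex if $k>0$ and a point if $k\le0$ [LM2, Propositions 3.19, 3.21, 3.23].

**Theorem B (global classification).** *If every essential singularity of $q$ in $D$ satisfies $(*)$, the local parameters give a bijection*
$$\mathrm{Harm}(q;D,c)\longrightarrow\prod_{p\ \mathrm{meromorphic}}\mathcal P(q,p)\times\prod_{p\ \mathrm{essential}}L^\infty(\nu_p;\Sigma).$$
*If $X$ is compact and each $\mathcal P(q,p)$ is a point, it is a homeomorphism for the $C^\infty_{\rm loc}$ and weak-$*$ topologies.*

Let $N\in\{0,1,\dots,\infty\}$ be the number of points in the support of $\nu$. If $N$ is finite, then $L^\infty(\nu;\Sigma)=\Sigma^N$.

**Theorem C (number of parameters).** *For every integer $1\le n\le N$, we have $\liminf_{t\to0}t^n\log M(t)>0$.*

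Taking $X=\mathbb P^1$ answers Li's question for (1) in finite order.

**Corollary.** *Let $F$ be a transcendental entire function of finite order. Then $\mathrm{Harm}(F\,dx^r)$ is homeomorphic to $\Sigma^N$, and $N$ is at most the lower order of $F$. The solution is unique exactly when $\nu=0$. In particular, it is unique whenever $F$ has order less than $1$.*

**Theorem D (limits of the theory).**

*(i) The function $F(x)=\exp(i\cosh\sqrt x)$ satisfies $|F(x)|\le\exp\exp|x|^{1/2}$. For $q=F\,dx^r$, Theorem A(b) fails at $\infty$ with any error term $o(|z|^{-1/2})$.*

*(ii) For $r=2$ there is a transcendental entire $F$ for which $\Omega=\emptyset$, although $\mathrm{Harm}(F\,dx^2)$ has at least two elements.*

Thus the exponent $1/2$ is sharp for the asymptotic formula, and Theorem B needs some growth hypothesis. I do not know the exact growth at which the bijection itself fails.

The exhaustion and gluing scheme below is that of [LM2]. The main new ingredient is a pair of estimates, Lemmas 3 and 4, which need no lower bound for $|f|$ and have no exceptional sets. Singular measures were used earlier by Ivrii [Iv] to parametrize solutions of the Liouville equation in the disc.

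## 2. Tools

Write $\Delta(b,\delta)$ for an open disc and $\|v\|_t=\max_{|z|=t}v$. We abbreviate $\Lambda(|z|)$ and $\beta(|z|)$ to $\Lambda$ and $\beta$. In Sections 2–4, $C$ denotes constants depending only on $r$.

We quote three facts, valid for every $q\not\equiv0$.

**(F1)** On a relatively compact domain with nonempty smooth boundary, the Dirichlet problem for (1) with smooth data is solvable ([Do]; [LM2, 2.1–2.3]).

**(F2)** A sequence of solutions on the members of a smooth exhaustion has a subsequence converging in $C^\infty_{\rm loc}$ to a solution [LM2, Proposition 3.15].

**(F3)** On a noncompact surface, given a solution outside a compact set, there is a global solution mutually bounded with it outside any neighbourhood of that set [LM2, Proposition 3.18].

We also use **Tsuji's inequality** [Ts, Theorems III.67–68]. Let $v\ge0$ be continuous on $|z|\le\rho$ and subharmonic inside. Let $\theta(t)$ be the angular measure of $\{v>0\}$ on $|z|=t$, with $\theta(t)=\infty$ if $v>0$ on the whole circle. Then, with an absolute constant $C_0$,
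$$\|v\|_s\le C_0\|v\|_\rho\exp\Big(-\pi\int_{2s}^{\rho/2}\frac{dt}{t\,\theta(t)}\Big)\qquad(0<s\le\rho/4).\tag{2}$$

Here is a consequence, obtained in the variable $1/z$. Let $v\ge0$ be continuous on $|z|\ge s$, subharmonic on $|z|>s$, and zero on $|z|\ge R$. Suppose $v$ has a zero on each circle $|z|=t>s$, except for a set of $t$ of logarithmic measure at most $\ell$. Then
$$\|v\|_t\le Ce^{\ell/2}(s/t)^{1/2}\|v\|_s\qquad(t\ge s).\tag{3}$$

Call $v$ *admissible* if it is continuous, nonnegative and subharmonic on $\mathbb C^*$ and vanishes off $\Omega$. No circle $|z|=t$ lies in $\widehat\Omega$. Letting $s\to0$ in (3) therefore gives:
$$\text{an admissible function that is }o(|z|^{-1/2})\text{ vanishes identically.}\tag{4}$$

Finally, $|f|=1$ on $\partial\Omega\setminus\{0\}$, and the radial limits of $g_\alpha$ are nonzero almost everywhere. So $f\circ g_\alpha$ is inner. By the canonical factorization [Ga, Chapter II], $H[1]$ is the greatest harmonic minorant of $-\phi$ on $\Omega$. The Herglotz and Radon–Nikodym theorems now give:

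**(H)** The map $m\mapsto(H[m_j])_j$ is a bijection from $L^\infty(\nu;\Sigma)$ onto the set of tuples of harmonic functions on $\Omega$ with $H_j\ge0$ and $\sum_{j=1}^{r-1}H_j\le-\phi$. Each such $H_j$, extended by zero, is admissible.

## 3. Estimates

For two solutions put $d=w-w'\in\mathbb R^r$ and $\sigma=|d|$. The function $\sigma$ is independent of the coordinate and comparable to $\max_j|u_j-u_j'|$. For one solution put $E=\sum_{j=0}^{r-1}e^{u_j}$, which is smooth and positive.

The first two lemmas are forms of Simpson's estimates [Si]. For the boundary version, compare [LM2, Proposition 3.13].

**Lemma 1.** *The function $\sigma$ is subharmonic, and $L\sigma^2\ge2Q$, where $Q=\sum_j(u_j-u_j')(e^{u_j}-e^{u_j'})\ge0$.*

*Proof.* Summation by parts gives $\sum d_iLd_i=Q$. So $L\sigma^2=2|\partial_zd|^2+2Q$. Since $|\partial_z\sigma|\le|\partial_zd|$, we get $\sigma L\sigma\ge Q$ wherever $\sigma>0$. ∎

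Convexity of $\log\sum e^{u_j}$ and (1) give
$$L\log E\ge E^{-1}\sum_j(e^{u_j}-e^{u_{j+1}})^2 .$$
The largest $e^{u_j}$ is at least $E/r$, and the smallest is at most $|f|^{2/r}$. Hence, with $c_0=1/(4r^3)$,
$$L\log E\ge0\ \text{ everywhere},\qquad L\log E\ge c_0E\ \text{ where }E\ge2r|f|^{2/r}.\tag{5}$$

**Lemma 2.** *Let $|f|\le A$ on $\Delta=\Delta(b,\delta)$. Let $u$ be a solution on an open set $Y$ with $b\in\overline Y$, continuous on $\overline Y\cap\Delta$. Suppose $E\le re^rA^{2/r}$ on $\Delta\cap\partial Y$. Then $E(b)\le C(A^{2/r}+\delta^{-2})$.*

*Proof.* Shrinking $\delta$ slightly, assume $E$ is bounded on $\overline Y\cap\Delta$. Put
$$K=\max(2/c_0,\ re^rA^{2/r}\delta^2),\qquad E_*=\frac{K\delta^2}{(\delta^2-|z-b|^2)^2}.$$
Then $L\log E_*\le c_0E_*$ and $E_*\ge re^rA^{2/r}$. If $E/E_*$ exceeded $1$ somewhere, it would attain its maximum in $Y\cap\Delta$. At that point (5) gives $L\log(E/E_*)\ge c_0(E-E_*)>0$, which is impossible. ∎

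Since $\sum u_j=\phi$, at any point and for any $K\ge0$,
$$u_j\le\phi/r+K\ \text{ for all }j\quad\Longrightarrow\quad|u_j-\phi/r|\le rK\ \text{ for all }j.\tag{6}$$
In particular, for a solution on the disc $\Delta(b,\frac12|f(b)|^{-1/r})$, Lemma 2 gives:
$$|f|\le(2e)^r|f(b)|\text{ on this disc}\quad\Longrightarrow\quad|u_j(b)-\phi(b)/r|\le C\ \text{ for all }j.\tag{7}$$

**Lemma 3.** *Let $0<t\le R$, $t/2\le|b|\le3t/2$ and $A\ge1$. Suppose $b$ lies on a connected subset of $U$ of diameter at least $t/2$ on which $|f|\le A$. Then every solution on $U$ satisfies*
$$u_j(b)\le\tfrac2r\log A+C\Lambda(t)\qquad(0\le j<r).$$
*The same holds for a solution on an annulus $Y\Subset U$ that is continuous on $\overline Y\ni b$, provided $u_j\le\phi^+/r+r$ on $\partial Y$ for all $j$.*

*Proof.* Put $T=2+\log M(t/4)$. On $\overline\Delta(b,t/5)$, the subharmonic function $v=\log^+(|f|/A)$ is at most $T$. It has a zero on every circle $|z-b|=s\le t/5$, because the connected set meets these circles.

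Take $\delta=t/(20T^2)$. By (2), on $\Delta(b,\delta)$ we have $v\le C_0T(20\delta/t)^{1/2}=C_0$. So $|f|\le e^{C_0}A$ there. Apply Lemma 2, noting that $\log\delta^{-2}\le4\Lambda(t)+C$. ∎

A tract containing $b$ has diameter at least $|b|$. Taking $A=1$ and using (6), we obtain
$$u_j\le C\Lambda\ \text{ on }\overline\Omega\setminus\{0\},\qquad|u_j|\le C\Lambda\ \text{ on }\partial\Omega\setminus\{0\}\qquad(0\le j<r).\tag{8}$$

**Lemma 4.** *For any two solutions on $U$, we have $\sigma(a)\le C\Lambda(|a|)$ whenever $0<|a|\le R$ and $|f(a)|\ge1$.*

*Proof.* Put $t=|a|$ and $\Delta=\Delta(a,t/2)$. Let $V_A$ be the component of $\{z\in U:|f|<A\}$ containing $a$; it is empty if $A\le|f(a)|$. Put
$$A_0=\sup\{A:V_A\subset\Delta\}.$$
Then $1\le|f(a)|\le A_0<\infty$, and $V_{A_0}=\bigcup_{A<A_0}V_A\subset\Delta$.

Let $Z=\partial V_{A_0}$, or $Z=\{a\}$ if $V_{A_0}$ is empty. In either case $Z\subset\overline\Delta$ and $|f|=A_0$ on $Z$. Moreover $Z\subset V_{2A_0}$. This connected set contains $a$ and leaves $\Delta$, so its diameter is at least $t/2$.

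Lemma 3 with $A=2A_0$, followed by (6), gives $|u_j-\phi/r|\le C\Lambda(t)$ on $Z$ for both solutions. By Lemma 1, $\sigma(a)\le\max_Z\sigma\le C\Lambda(t)$. ∎

**Lemma 5.** *If two solutions on $U$ satisfy $\sigma=o(|z|^{-1/2})$, they are mutually bounded on $0<|z|\le R$.*

*Proof.* The function $G(x)=e^{-x}M(e^{-x})^{1/r}$ is log-convex and tends to infinity. So it is eventually increasing and at least $1$. By Borel's lemma [Ha, Lemma 2.4], $G(x+1/G(x))\le2G(x)$ for all large $x$ outside a set of finite measure.

For such an $x$, put $t=e^{-x}$ and choose $b$ with $|b|=t$ and $|f(b)|=M(t)$. The disc in (7) has radius $t/(2G(x))$, so it lies in $\{te^{-1/G(x)}<|z|<2R\}$. There $|f|^{1/r}\le2eM(t)^{1/r}$. Hence $\sigma(b)\le C$ by (7).

Choose $K\ge\max(C,\|\sigma\|_R)$ and extend $v=(\sigma-K)^+$ by zero to $|z|>R$. Then (3) applies with a fixed finite $\ell$. Letting $s\to0$ gives $v=0$. ∎

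From now until the end of Section 5, assume $(*)$. Put $t_k=2^{-k}R$ and $\Omega^k=\Omega\cap\{|z|>t_k\}$. For $k\ge1$ choose a continuous function $0\le\chi_k\le1$ that equals $1$ on $|z|\le t_k$ and $0$ on $|z|\ge t_{k-1}$.

Define $\omega_k$ by replacing $\chi_k$, on $\widehat\Omega\cap\{|z|>t_k\}$, by the harmonic function with the same boundary values. Every boundary point of this set, and of $\Omega^k$, is regular, because it lies on an arc of the complement. Thus $\omega_k$ is continuous. It is superharmonic on $\widehat\Omega$. On $|z|>t_{k-1}$ it is subharmonic and vanishes off $\widehat\Omega$. By (3),
$$0\le\omega_k\le C(t_k/|z|)^{1/2}.$$

**Lemma 6.** *There is a continuous function $B$ on $0<|z|\le R$, superharmonic on $\widehat\Omega$, with $\Lambda\le B\le C\beta$.*

*Proof.* Put
$$B=\Lambda(t_1)+\sum_{k\ge1}\big(\Lambda(t_{k+1})-\Lambda(t_k)\big)\omega_k .$$
If $t_{n+1}<|z|\le t_n$, then $\omega_k(z)=1$ for $k\le n$. Therefore
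$$\Lambda(|z|)\le\Lambda(t_{n+1})\le B(z)\le C|z|^{-1/2}\sum_{k>n}\Lambda(t_k)t_k^{1/2}\le C\beta(|z|).$$
The same bound shows that the series converges locally uniformly. ∎

**Lemma 7.** *Let $u$ be a solution on $\Omega^n$, continuous on its closure, with $u_i\le C_1\Lambda$ for $0\le i<r$. Fix $j\ne0$. Let $K$ be harmonic on $\Omega^n$ and continuous on its closure, with $|u_j+K|\le C_1\Lambda$ on $\partial\Omega^n$. Then $|u_j+K|\le C_2\beta$ on $\Omega^n$, where $C_2$ depends only on $C_1$ and $r$.*

*Proof.* We have $L\log(1+E)\ge\frac E{1+E}L\log E$, and $|f|<1$ on $\Omega$. So by (5) the function
$$\Psi=\frac4{c_0}\log(1+E)+4r|z|^2$$
satisfies $L\Psi\ge2E\ge|Lu_j|$. Also $0\le\Psi\le C_3\Lambda$, with $C_3=C_3(C_1,r)$.

The two functions $\pm(u_j+K)+\Psi-(C_1+C_3)B$ are subharmonic on $\Omega^n$ and nonpositive on its boundary. The maximum principle and Lemma 6 finish the proof. ∎

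## 4. Proof of Theorem A

**(a)** Fix $j\ne0$. Let $K_n$ be the harmonic function on $\Omega^n$ with boundary values $-\chi_nu_j$. By (8) and Lemma 7,
$$|u_j+K_n|\le C\beta\quad\text{on }\Omega^n.$$
So a subsequence of $K_n$ converges locally uniformly to a harmonic function $H_j$ on $\Omega$, with $|u_j+H_j|\le C\beta$.

For $n>k$, the function $K_n$ vanishes on $\partial\Omega^k\cap\{|z|>t_k\}$. On the rest of $\partial\Omega^k$ it is bounded by a constant $A_k$ independent of $n$. Hence $|H_j|\le A_k\omega_k$ on $\Omega^k$ for every $k$. It follows that $H_j$ tends to zero at every point of $\partial\Omega\setminus\{0\}$.

Consequently $(-H_j)^+$ and $(\phi+\sum_{j\ge1}H_j)^+$, extended by zero off $\Omega$, are admissible. By (8),
$$-H_j\le u_j+C\beta\le C\beta,\qquad \phi+\sum_{j\ge1}H_j=u_0+\sum_{j\ge1}(u_j+H_j)\le C\beta .$$
So both functions vanish by (4). By (H), $H_j=H[m_j]$ for some $m\in L^\infty(\nu;\Sigma)$. Uniqueness follows by applying (4) to $|H[m_j]-H[m_j']|$.

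**(b)** On $\Omega$ this follows from (a). Where $|f|\ge1$ it is Lemma 4. Any remaining point lies in a component of $\widehat\Omega$ that is relatively compact in $U$. On the boundary of that component, $\sigma\le C\Lambda\le CB$ by Lemma 4. Hence $\sigma\le CB\le C\beta$ inside.

**(c)** If $m=m'$, combine (b) with Lemma 5. The converse follows from the uniqueness in (a).

**(d)** Put $H_j=H[m_j]$ and $Y_n=\{t_n<|z|<2R-t_n\}$. By (F1), take a solution $u^n$ on $Y_n$ with smooth boundary values satisfying
$$|u^n_j-\phi^+/r+H_j|\le1\quad\text{on }\partial Y_n\qquad(1\le j<r).$$
Since $\sum H_j\le\phi^-$, on $\partial Y_n$ we have
$$u_0^n\le\phi-\tfrac{r-1}r\phi^++\textstyle\sum H_j+r\le\phi^+/r+r .$$
The same bound is clear for $j\ne0$.

So the second part of Lemma 3 applies, and $u^n$ satisfies (8) on $\overline{Y_n}$ with constants independent of $n$. Therefore $|u_j^n+H_j|\le C\Lambda$ on $\partial\Omega^n$: use the boundary data on $|z|=t_n$, and $H_j=0$ elsewhere.

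Lemma 7 gives $|u_j^n+H_j|\le C\beta$ on $\Omega^n$. By (F2), a subsequence of $u^n$ converges to a solution on $U$. Its parameter is $m$. ∎

## 5. Proof of Theorem B

The passage from local to global follows [LM2, §6.2].

*Surjectivity.* On disjoint small punctured discs around the points of $D$, take solutions with the prescribed parameters. Outside slightly larger discs, take the complete solution of [LM1]. This defines a solution off a compact subset of $X\setminus D$. Apply (F3). A bounded change preserves both the parameters and completeness.

*Injectivity.* Suppose two solutions have the same parameters. By Theorem A(c) and its meromorphic counterpart, $\sigma$ is bounded near $D$.

Outside a neighbourhood of $D$, any two elements of $\mathrm{Harm}(q;D,c)$ are mutually bounded, and the $r-1$ metrics of each are mutually bounded. This holds for arbitrary $q$ ([LM1, Propositions 3.27, 3.29]; see [LM2, Lemma 6.5]). So $\sigma^2$ is bounded, and it extends to a subharmonic function on $X$.

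If $\sigma^2$ attains its supremum, it is constant. Then $Q=0$ by Lemma 1, and the solutions agree.

Otherwise, remove small discs around $D$. On what remains, the metric $e^{u_1}|dz|^2$ is complete, with curvature at least $-4$ by (1). Lemma 1 gives $e^{-u_1}L\sigma^2\ge c\,\sigma^2$ there, for some $c>0$. The Omori–Yau principle [LM1, Lemma 3.2] provides points along which $\sigma^2\to\sup\sigma^2$ and $\limsup e^{-u_1}L\sigma^2\le0$. So $\sigma=0$.

*Topology.* Suppose solutions $u^n$ converge to $u$, and their parameters converge weak-$*$ to $m$ along a subsequence. Then $H[m_j^n]\to H[m_j]$ pointwise. The uniform estimate in Theorem A(a) passes to the limit, so $m$ is the parameter of $u$. The parameter space is compact and metrizable, so the map is continuous. It is a homeomorphism because $\mathrm{Harm}(q)$ is compact by (F2). ∎

The symmetry $u_j\mapsto u_{r-j}$ acts on the parameters by $m_j\mapsto m_{r-j}$, and correspondingly on $\mathcal P(q,p)$. By injectivity, the *real* solutions of [LM2] are exactly those whose parameters are fixed by this symmetry.

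## 6. Proof of Theorem C

We follow the Denjoy–Carleman–Ahlfors method. We construct $2n$ nonzero, nonnegative, continuous subharmonic functions on $\mathbb C^*$. They will vanish on $|z|\ge R$, be bounded by $|\phi|$, and have disjoint positivity sets.

*Step 1: $n$ functions where $f$ is small.* The Poisson integral of a singular measure has radial limit $+\infty$ almost everywhere with respect to that measure. Since $N\ge n$, we can choose disjoint open arcs $I_i$ and points $\xi_i\in I_i$, $1\le i\le n$, at which $\mathsf P[\nu]$ has radial limit $+\infty$.

Let $\Gamma_i$ be the image of the segment $[\xi_i/2,\xi_i)$ under the relevant $g_\alpha$, and put $K_i=H[1_{I_i}]$. Along $\Gamma_i$ we have $K_i\to\infty$, and $K_l\to0$ for $l\ne i$. So the functions
$$v_i=\Big(K_i-\sum_{l\ne i}K_l\Big)^+$$
are admissible and nonzero, and their positivity sets are disjoint.

The arcs $\Gamma_i$ are disjoint, and $f\to0$ along each. They tend to $0$, because $|f|=1$ at every other boundary point of a tract.

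*Step 2: $n$ functions where $f$ is large.* If $n=1$, take $v_2=\log^+(|f|/M(R))$ on $0<|z|<R$, extended by zero.

Let $n\ge2$. Fix a small $s$, and keep the part of each $\Gamma_i$ after its last meeting with $|z|=s$. These arcs divide $\Delta(0,s)$ into $n$ Jordan domains $S_1,\dots,S_n$. We claim that $f$ is unbounded in each.

Suppose $f$ is bounded in the domain $S$ between $\Gamma_i$ and $\Gamma_l$. By Lindelöf's theorem, $f\to0$ as $z\to0$ in $\overline S$. So a crosscut of $S$ cuts off a Jordan domain $S'$ with $\overline{S'}\setminus\{0\}\subset\widehat\Omega$, whose boundary contains $0$ and the tails of both arcs.

The connected set $\overline{S'}\setminus\{0\}$ lies in one tract $\Omega_\alpha$. Then $g_\alpha^{-1}(\partial S'\setminus\{0\})$ is a crosscut of $\mathbb D$ from $\xi_i$ to $\xi_l\neq\xi_i$, and $g_\alpha^{-1}(S')$ is one of its two sides. Since $\overline{S'}\cap\partial\Omega_\alpha=\{0\}$, the map $g_\alpha$ tends to $0$ on a whole arc of the unit circle. This is impossible, and the claim follows.

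Let $v_{n+i}=\log^+(|f|/M(s))$ on $S_i$, and zero elsewhere.

*Step 3: growth.* By the maximum principle, each of the $2n$ positivity sets meets every small circle $|z|=t$. Their angular measures satisfy $\sum\theta_i\le2\pi$, so $\sum\pi/\theta_i\ge2n^2$. Applying (2) in the variable $1/z$ gives, for small $t$ and some $c>0$,
$$\prod_{i=1}^{2n}\|v_i\|_t\ge c\,t^{-2n^2}.$$

The mean of $\phi$ on $|z|=t$ is convex in $\log t$, so it is at least $-O(\log(1/t))$. Hence the mean of $|\phi|=2\phi^+-\phi$ is $O(\log M(t))$. By Poisson's inequality, $\|v_i\|_t$ is at most three times the mean of $v_i$ on $|z|=t/2$. So $\|v_i\|_t=O(\log M(t/2))$, and therefore $\log M(t/2)\ge c'\,t^{-n}$. ∎

## 7. Examples

**The class of Li and Mochizuki.** A function with multiple growth orders has finite order, so $\beta=O(\log(2/|z|))$. The weights of [LM2] are the limits of $-w_i/(2\operatorname{Re}(\alpha_Iz^{-\rho_I}))$ along the bisectors of the special intervals $I$. By Theorem A(b), they depend affinely on $m$. Both sets of parameters classify the same solutions, so they are related by an affine bijection. In particular, $N$ is then the number of special intervals.

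**Entire functions.** For $q=F(x)\,dx^r$, the tracts are the unbounded components of $\{|x|>\rho_0,\ |x^{2r}F(x)|<\varepsilon\}$, where $\rho_0$ is large and $\varepsilon$ is small. A tract without zeros has $\nu_\alpha\ne0$, since a nonconstant zero-free inner function is singular.

1. For $F=e^{x^n}$ there are at least $n$ zero-free tracts. So $N=n$, and Theorem C is sharp.

2. The function $F=1/\Gamma$ has order $1$. The product $x^{2r}F$ tends to $0$ along the positive axis and to $\infty$ along the imaginary axis. So there is a tract in the right half-plane, and it is zero-free. Hence $\mathrm{Harm}(dx^r/\Gamma(x))\cong\Sigma$.

3. Riemann's function $\Xi(x)=\xi(\frac12+ix)$ is even, has order $1$, and is large on the imaginary axis. So $x\mapsto-x$ permutes the tracts and fixes none. Thus $N$ is even and at most $1$, and the solution is unique. This holds even though $|\Xi|^{2/r}|dx|^2$ is incomplete along the real axis.

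Examples 2 and 3 have order one and infinite type, so they are outside the class of [LM2].

**Infinitely many parameters.** Let $q=e^{G(1/z)}dz^r$, where $G$ is transcendental entire of order less than $1/2$. Then $(*)$ holds. By the minimum principle, every component of $\widehat\Omega$ is a tract, and all are zero-free.

If $N$ were finite, there would be finitely many tracts, and each $\log(f\circ g_\alpha)$ would be rational. Then $G$ would take every value in a half-plane only finitely often, contrary to Picard's theorem. So $N=\infty$, and the space of solutions is infinite-dimensional.

## 8. Proof of Theorem D

We work in the coordinate $x$ of $\mathbb C$. For a nonconstant holomorphic $\eta$ with $|\eta|<1$, the function
$$\psi_\eta=\log\frac{|\eta'|^2}{(1-|\eta|^2)^2}$$
satisfies $L\psi_\eta=2e^{\psi_\eta}$ wherever it is finite. If $\eta$ is defined near the closure of a bounded open set $W$, the maximum principle gives
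$$Lv\le2e^v\text{ on }W\ \text{ and }\ v\ge\psi_\eta\text{ on }\partial W\quad\Longrightarrow\quad v\ge\psi_\eta\text{ on }W.\tag{9}$$
By (1), this applies to $v=u_1$.

### Part (i)

For large integers $k$, put $\delta_k=e^{-\sqrt k/2}$, $a_k=k-3i\delta_k$, and $\psi_k=\psi_\eta$ with $\eta=\delta_k/(x-a_k)$. On the circle $|x-a_k|=2\delta_k$ we have $\psi_k\le\sqrt k$ and
$$\log|F|=(1+o(1))\,|\operatorname{Im}x|\,\frac{e^{\sqrt k}}{4\sqrt k}\ge e^{\sqrt k/3}.$$
Also $|F'/F|\le e^{\sqrt k}$ on $\Delta(k,1)$. So by (7) there is $k_0$ such that, for $k\ge k_0$, every solution on $\Delta(k,1)$ has $u_1\ge\psi_k$ on that circle.

Solve the Dirichlet problem on $|x|<n+1$ with $u_1\ge\max_{k_0\le k\le n}\psi_k$ on the boundary. By (9),
$$u_1(k)\ge\psi_k(k)\ge\sqrt k-\log81\qquad(k_0\le k\le n).$$
By (F2), some entire solution satisfies this for all $k\ge k_0$.

On the other hand, $u_j'=\frac2r\log|F|$ is a solution that vanishes on the positive axis. Large positive $x$ lie outside $\Omega$, since $|F(x)|=1$. So $u_1-u_1'$ is not $o(|x|^{1/2})$ off $\Omega$. ∎

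### Part (ii)

For $r=2$ and $u=u_1$, the equation is $Lu=2e^u-2|F|^2e^{-u}$. The right side is increasing in $u$, so the comparison principle holds.

By Example 1 and a translation, there are $a\in\mathbb C$ and $\gamma>0$ such that $e^{x+a}$ has two entire solutions differing by more than $\gamma$ at $0$. Call $F$ *good* if $F=\Pi e^G$ with polynomials $\Pi\ne0$ and $G$, and $F$ has entire solutions $u,u'$ with $u(0)-u'(0)>\gamma$.

Let $F$ be good and zero-free on $|x|=\rho$. Choose $A>1$ with $(A-1)\min_{|x|=\rho}|F|>2e$, and put
$$y=(x/\rho)^n,\qquad F_n=F\cdot(1+Ay)e^y .$$
Then $|F_n|>2$ on $|x|=\rho$. Also $F_n\to F$ boundedly and locally uniformly on $|x|<\rho$.

**Claim.** *$F_n$ is good for large $n$.*

In the proof, constants are independent of $n$. Put
$$\tau=(\log n)^2,\qquad W=\{x:|y-\tau|>2\},\qquad\psi=\psi_{1/(y-\tau)}.$$
The set $W$ contains $|x|\le\rho$, and its complement is compact and approaches the circle $|x|=\rho$. On that circle $\psi=2\log n-O(\log\tau)$. On $\partial W$ we have $\psi\le3\log n$.

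For $b\in\partial W$, we have $\log|F_n(b)|\ge\tau-O(1)$, and $|F_n'/F_n|=O(n\tau)$ on $\Delta(b,1/n)$. By (7), every solution for $F_n$ on $|x|<2\rho$ therefore satisfies
$$u_0,\,u_1\ge\tau-O(1)\ge\psi\quad\text{on }\partial W.\tag{10}$$

Solve Dirichlet problems on larger and larger discs with $u_1\ge\psi$ on the boundary. By (9), (10) and (F2), we obtain an entire solution $u_n^+$ with $u_n^+\ge\log n$ on $|x|=\rho$.

Next put
$$\mu=\tau^{-3}\,\Pi(x)\,\frac{1+Ay}{(y-\tau)^2}.$$
On $\overline W$ we have $1+|y|\le\tau|y-\tau|$, and $|\Pi(x)|=O(1+|y|)$ once $n\ge\deg\Pi$. So $|\mu|\le1$ on $\overline W$. On $|x|=\rho$ we have $\log|\mu|\ge-O(\log\tau)$.

The quotient $F_n/\mu$ is holomorphic and zero-free on $\overline W$. So $v=u_0-\log|\mu|^2$ is smooth there, with $v\ge u_0$ and $Lv\le2e^{u_0}\le2e^v$. Repeat the construction with $v$ in place of $u_1$. This gives an entire solution with $u_0\ge2\log n-O(\log\tau)$ on $|x|=\rho$. Its component $u_1$, which we call $u_n^-$, satisfies $u_n^-\le-\log n$ on that circle.

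Now put $K=2\max_{|x|\le\rho}(e^{-u}+e^{-u'})$. Let $\varepsilon_n\ge0$ solve
$$L\varepsilon_n=-K\,\big||F_n|^2-|F|^2\big|\ \text{ on }|x|<\rho,\qquad\varepsilon_n=0\ \text{ on }|x|=\rho .$$
By dominated convergence, $\varepsilon_n(0)\to0$. For the equation of $F_n$, the function $u-\varepsilon_n$ is a subsolution and $u'+\varepsilon_n$ is a supersolution. For large $n$, comparison on $|x|\le\rho$ gives
$$u_n^+(0)-u_n^-(0)\ge u(0)-u'(0)-2\varepsilon_n(0)>\gamma .$$
This proves the claim.

Iterating the claim, we obtain radii $\rho_k>\rho_{k-1}+1$ and good functions $F^{(k)}$ such that
$$|F^{(k)}|>2\ \text{ on }|x|=\rho_k,\qquad|F^{(k)}-F^{(k-1)}|<2^{-k}\ \text{ on }|x|\le\rho_k-1 .$$
The limit $F$ is entire, and $|F|\ge1$ on every circle $|x|=\rho_k$. So it has no tracts.

For the solutions belonging to the $F^{(k)}$, Lemma 2 bounds $E$ locally uniformly in $k$. Hence $u$ is locally bounded above, $Lu$ is locally bounded, and $u$ is bounded below at a fixed point where $F\ne0$. By Harnack's inequality and elliptic estimates, subsequences converge.

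We obtain two solutions for $F$ that differ by at least $\gamma$ at $0$. Finally, $F$ is transcendental, because a nonzero polynomial has only one solution [Li, Theorem 1.1]. ∎
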